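\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\modal}{{\bigcirc}}
\newcommand{\UU}{\mathcal U}
\newcommand{\unit}{\mathbf 1}
\newcommand{\emptyt}{\mathbf 0}
\newcommand{\sph}[1]{\mathbf S^{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\WISC}{\mathsf{WISC}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title{Lifting criteria for modal descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

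\begin{document}

\begin{abstract}
The \'etale maps of a modality $\modal$ in homotopy type theory are the maps that descend along the modal unit, and they form the right class of its reflective factorization system. Cherubini and Rijke characterized them by a lifting property when $\modal$ is the $n$-truncation, and asked about other nullifications. We show that for the nullification at any family of finite complexes, a map is \'etale if and only if it is right orthogonal to all maps between $\modal$-connected finite complexes. The proof uses neither choice nor Whitehead's principle. We also show that the result is sharp in two ways. In spaces, the truncations and the identity are the only modalities for which the base point inclusion of a single finite complex suffices. For the nullification at $K(\Z/2^\infty,1)\vee\sph2$, the existence of any small generating family is independent of homotopy type theory with excluded middle.
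\end{abstract}

\maketitle

\section{Introduction}

The nullification functors of Bousfield and Farjoun \cite{Bou,Far} appear in homotopy type theory as the accessible modalities of \cite{RSS}. To any modality $\modal$, Cherubini and Rijke \cite{CR} attached the \emph{reflective factorization system}, whose right maps are called $\modal$-\'etale. By their modal descent theorem, a map into $X$ is $\modal$-\'etale precisely when its fibers come from a family of modal types over $\modal X$. This condition is hard to test, because $\modal X$ is hard to compute. For the $n$-truncation they found a test that does not mention $\modal X$, namely orthogonality to $\unit\to\sph{n+1}$ \cite[Theorem 3.10]{CR}. They noted that their proof does not seem to extend to other accessible modalities, and asked for a similar characterization for the nullification at an arbitrary pointed type $A$.

Our main result, Theorem \ref{thm:main}, gives such a characterization for the nullification at any family of finite complexes: \emph{a map is $\modal$-\'etale if and only if it is right orthogonal to every map between $\modal$-connected finite complexes}. For pointed complexes, the base point inclusions suffice. Thus modal descent can be checked on finite complexes, and the reflective factorization system has an explicit small family of generators. The proof rests on a descent criterion for all accessible modalities (Theorem \ref{thm:criterion}), and on an approximation of $\modal$-connected types by $\modal$-connected finite complexes (Theorem \ref{thm:approx}).

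One might hope to replace our generators by the single map $\unit\to A$. In Theorem \ref{thm:good} we determine all finite CW complexes $A$ for which this is possible in spaces. Unless $A$ is contractible, it must be $(n-1)$-connected for some $n$, with $\sph n$ a retract of a wedge of copies of $A$. So among finite complexes, the truncations are the only nontrivial cases.

One might also hope to remove the finiteness hypothesis, if arbitrary small families of generators are allowed. In Theorem \ref{thm:wisc} we show, using excluded middle, that for one explicit countable complex $A$ the existence of such a family implies a choice principle. The appendix gives a model, built from inaccessible cardinals, in which this principle fails. Hence the question for arbitrary $A$ has no provable positive answer, even in this weak form.

Myers \cite{Mye} and Christensen and Rijke \cite{ChR} characterized \'etale maps further and compared them with other classes of maps. The results closest to ours, however, concern particular models. In spaces, $\unit\to A$ is a generator exactly when $A$ is \emph{good} in the sense of Intermont and Strom \cite{IS}, and it is classical that not every space is good. Chach\'olski, Parent and Stanley \cite{CPS} showed that the $A$-acyclic spaces always have a cellular generator, which they obtained from a bound on cardinalities. Recently Giustetto and Wittich \cite{GW} showed that lifting against zero sections detects $\mathbb A^1$-coverings of presheaves, but not of Nisnevich sheaves. To our knowledge, generation by \emph{finite} complexes and the classification of good finite complexes are new even for spaces.

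\section{Preliminaries}

We work in the type theory of \cite{UFP}, with a univalent universe $\UU$ that is closed under pushouts and the localizations of \cite{RSS}. Types are in $\UU$ unless we say otherwise, and a family is \textbf{small} if it is indexed by a type in $\UU$. ``Inhabited'' means merely inhabited. No further axioms are used before Section \ref{sec:spaces}.

Throughout, $\modal$ is the \textbf{nullification} at a small family of types $A_i$. A type $M$ is \textbf{modal} if each constants map $M\to M^{A_i}$ is an equivalence, and $\UU_\modal$ is the type of modal types. The unit $\eta:X\to\modal X$ is the universal map to a modal type. Since $\modal X$ is a higher inductive type, this also holds for targets in larger universes. A type $C$ is \textbf{$\modal$-connected} if $\modal C$ is contractible, and a map is modal or $\modal$-connected if its fibers are.

We use the following facts from \cite{RSS}. Modal types are closed under $\Sigma$-types, identity types, types of equivalences and arbitrary products. A map $h:C'\to C$ is $\modal$-connected if and only if
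\[
\prod_{c:C}Q(c)\to\prod_{c':C'}Q(h(c'))
\]
is an equivalence for all $Q:C\to\UU_\modal$. The $\modal$-connected maps include the units, and are closed under composition and base change. A map of spans with $\modal$-connected components induces a $\modal$-connected map on pushouts. In particular, pushouts of $\modal$-connected types are $\modal$-connected.

A map $f:Y\to X$ is \textbf{right orthogonal} to $u:S\to T$ if every lifting problem of $u$ against $f$ has a contractible type of solutions. Equivalently, for every $g:T\to X$, restriction along $u$ is an equivalence on sections of the family $\fib_f\circ g$. The map $f$ is \textbf{$\modal$-\'etale} if $Y\to X\times_{\modal X}\modal Y$ is an equivalence, and it is a \textbf{$\modal$-equivalence} if $\modal f$ is an equivalence.

\begin{thm}[{\cite[Theorems 7.2 and 5.4]{CR}}]\label{thm:CR}
The $\modal$-equivalences and the $\modal$-\'etale maps form an orthogonal factorization system. A map $f:Y\to X$ is $\modal$-\'etale if and only if $\fib_f=Q\circ\eta$ for a family $Q:\modal X\to\UU_\modal$.
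\end{thm}

We say that a family of maps \textbf{generates} this factorization system if the $\modal$-\'etale maps are exactly the maps right orthogonal to all its members.

\begin{defn}
A \textbf{cell attachment} is a cobase change of $\sph k\to\unit$ for some $k\geq-1$, where $\sph{-1}=\emptyt$. A \textbf{finite complex} is a type that is merely obtained from $\emptyt$ by finitely many cell attachments.
\end{defn}

The finite sequences of attaching maps form a small type, so the maps between finite complexes may be regarded as a small family. A finite complex is either empty or inhabited. The \textbf{codiagonal} of $u:S\to T$ is the map $T\sqcup_ST\to T$. A lifting problem for the codiagonal is a lifting problem for $u$ with two solutions, and to solve it is to identify these. The codiagonal of $\sph k\to\unit$ is $\sph{k+1}\to\unit$.

\begin{lem}\label{lem:finite}
Finite complexes are closed under pushouts and $\Sigma$-types. If $K$ is a finite complex, then $(-)^K$ preserves sequential colimits.
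\end{lem}

\begin{proof}
If $J'\to J$ is a cell attachment, then the fold map of $J$ factors as $J+J\to J\sqcup_{J'}J\to J$. This is a cobase change of the fold map of $J'$ followed by a cell attachment. So fold maps of finite complexes are merely finite composites of cell attachments. The same follows for any map $J\to K$ of finite complexes, because it is the composite of $J\to J+K$ with a cobase change of the fold map of $J$. This gives closure under pushouts. Closure under products with spheres follows by induction on the dimension, and closure under $\Sigma$ then follows from the flattening lemma by induction on the cells of the base. Finally, sequential colimits commute with pullbacks \cite{SDR}, and $(-)^K$ is an iterated pullback.
\end{proof}

We need the following form of the small object argument; compare \cite[Chapter 7]{Rij}.

\begin{lem}\label{lem:small}
Let $(u_j)$ be a small family of maps between finite complexes. Every map $X\to Y$ factors through the colimit $X_\infty$ of a sequence $X=X_0\to X_1\to\cdots$, such that $X_\infty\to Y$ is right orthogonal to each $u_j$ and $X_{m+1}$ is the pushout of a span
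\[
X_m\leftarrow\sum_{v:V_m}S_v\to\sum_{v:V_m}T_v
\]
in which each $S_v\to T_v$ is some $u_j$ or its codiagonal.
\end{lem}

\begin{proof}
Let $V_m$ be the type of all lifting problems of the $u_j$ and their codiagonals against $X_m\to Y$. By Lemma \ref{lem:finite}, a lifting problem of $u_j$ against $X_\infty\to Y$ merely comes from some $X_m$, and its type of solutions is the colimit of the types $L_k$ of its solutions in $X_k$, for $k>m$. By construction each $L_k$ has a point $l_k$. For any $l:L_k$, the pair $(l,l_k)$ is a lifting problem for the codiagonal, and its canonical solution identifies the images of $l$ and $l_k$ in $L_{k+1}$. So every map $L_k\to L_{k+1}$ factors through $\unit$, and the colimit is contractible.
\end{proof}

\section{A criterion for modal descent}

\begin{defn}
A family $Q$ over $C$ is \textbf{trivial} if the evaluation map $\big(\prod_{x:C}Q(x)\big)\to Q(c)$ is an equivalence for every $c:C$. A map $f:Y\to X$ is \textbf{trivial on $C$} if $\fib_f\circ g$ is trivial for every $g:C\to X$. Equivalently, $f$ is right orthogonal to every map $\unit\to C$.
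\end{defn}

Both conditions are propositions. If every $A_i$ is inhabited and $f$ is trivial on every $A_i$, then taking $g$ constant shows that $f$ is modal.

\begin{lem}\label{lem:trivial}
Let $C$ be $\modal$-connected, and let $Q:C\to\UU_\modal$.
\begin{enumerate}
\item The family $Q$ is trivial if and only if there are $M:\UU_\modal$ and equivalences $M\simeq Q(c)$ for all $c:C$.
\item If $h:C'\to C$ is $\modal$-connected and $Q\circ h$ is trivial, then $Q$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $M=\prod_cQ(c)$ in one direction, and use $M\simeq M^C$ in the other. For (ii), the type $C'$ is $\modal$-connected, so (i) gives equivalences $M\simeq Q(h(c'))$. These extend along $h$, because each type $M\simeq Q(c)$ is modal.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\cC$ be a class of $\modal$-connected types. Suppose that for every $i$ and every $\modal$-connected map $E\to A_i$ there merely exists a map $C\to E$, with $C$ in $\cC$, such that the composite $C\to A_i$ is $\modal$-connected. Then the following are equivalent for any map $f:Y\to X$:
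\begin{enumerate}
\item The map $f$ is $\modal$-\'etale.
\item The map $f$ is modal, and trivial on every type in $\cC$.
\end{enumerate}
\end{thm}

\begin{proof}
Any map $\unit\to C$ with $C$ in $\cC$ is a $\modal$-equivalence, so (i) implies (ii) by Theorem \ref{thm:CR}.

Assume (ii), and write $P=\fib_f:X\to\UU_\modal$. For $M:\UU_\modal$ put $G(M)=\sum_{x:X}(P(x)\simeq M)$, and consider the large type
\[
Z=\sum_{M:\UU_\modal}\modal G(M).
\]
Then $P$ factors as a map $X\to Z$ followed by the first projection. We claim that $Z$ is modal. Given this, the map $X\to Z$ extends along $\eta$, hence so does $P$, and $f$ is $\modal$-\'etale by Theorem \ref{thm:CR}.

By univalence, an identity type of $Z$ is a sum of identity types of $\modal G(M')$ indexed by $M\simeq M'$, so it is modal. It follows that the constants map $Z\to Z^{A_i}$ is an embedding, and it remains to show that it is surjective. An element of $Z^{A_i}$ consists of $Q:A_i\to\UU_\modal$ and $s:\prod_a\modal G(Q(a))$. The type
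\[
E=\sum_{a:A_i}\fib_\eta(s(a))
\]
has a $\modal$-connected projection to $A_i$. It also has a map to $X$, and the restrictions of $P$ and $Q$ to $E$ are equivalent by the definition of $G$. Choose $C\to E$ as in the hypothesis. The restriction of $P$ to $C$ is trivial by (ii), so $Q$ is trivial by Lemma \ref{lem:trivial}. We may therefore assume that $Q$ is constant, with value $M$. Then $s$ is a map $A_i\to\modal G(M)$, and so it is constant too.
\end{proof}

\begin{cor}\label{cor:projective}
If every $\modal$-connected map into an $A_i$ merely has a section, then a map is $\modal$-\'etale if and only if it is modal and trivial on every $A_i$. \qed
\end{cor}

\begin{eg}\label{eg:spheres}
Let $n\geq-1$. A family of $n$-connected types over $\sph{n+1}$ merely has a section, constructed one cell at a time. So Corollary \ref{cor:projective} recovers \cite[Theorem 3.10]{CR}. One base point suffices here, by connectedness if $n\geq0$ and by symmetry if $n=-1$. The corollary also applies to any family of projective types.
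\end{eg}

\section{Finite complexes in pushouts}

Our goal in this section is to show that a map from a finite complex into a pushout involves only finitely much of the span. We cannot assume that types have cell structures, so we argue with identity types.

\begin{defn}
Fix a directed graph, whose vertices and edges may form large types. A \textbf{system} $X$ consists of a type $X(j)$ for each vertex, and a map $X(j)\to X(j')$ for each edge from $j$ to $j'$. A map $f$ of systems consists of maps $f_j$ and a commuting square for each edge. Lifting problems against $f_j$ can then be carried along finite directed paths.

For $n\geq-2$ we say that $f$ is \textbf{eventually $n$-connected} if, for every vertex $j$ and every lifting problem of $\sph k\to\unit$ against $f_j$ with $-1\leq k\leq n$, there merely exists a directed path from $j$ along which the problem acquires a solution.
\end{defn}

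A graph has no composition, so pullbacks, pushouts and sequential colimits of systems can be formed vertexwise. This involves only diagrams of a fixed finite shape at each vertex and edge, and no infinite tower of coherences.

\begin{lem}\label{lem:eventually}
Eventually $n$-connected maps are closed under composition, base change and sequential colimits. Moreover, a map of cospans of systems induces an eventually $n$-connected map $X'\times_{Z'}Y'\to X\times_ZY$ if $X'\to X$ and $Y'\to Y$ are eventually $n$-connected and $Z'\to Z$ is eventually $(n+1)$-connected.
\end{lem}

\begin{proof}
A problem against a composite is solved in two steps, concatenating the paths. A problem against a base change has the same solutions as the induced problem against the original map. A problem against a sequential colimit merely comes from a finite stage.

For the last claim, lifting $\sph k\to\unit$ against a diagonal is the same as lifting $\sph{k+1}\to\unit$ against the map itself. So the diagonal of $Z'\to Z$ is eventually $n$-connected. The three maps
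\[
X'\times_{Z'}Y'\to X'\times_ZY'\to X\times_ZY'\to X\times_ZY
\]
are base changes of this diagonal, of $X'\to X$, and of $Y'\to Y$.
\end{proof}

We recall W\"arn's \emph{zigzag construction}. Let $\cS=(X\leftarrow Z\to Y)$ be a span with pushout $D$, and let $a:X$. Define spans $\cS_m=(X_m\leftarrow Z_m\to Y_m)$ over $\cS$, starting with $\cS_0=(\unit\leftarrow\emptyt\to\emptyt)$ mapped to $a$. For even $m$ put
\[
X_{m+1}=X_m,\qquad Z_{m+1}=X_m\times_XZ,\qquad Y_{m+1}=Y_m\sqcup_{Z_m}Z_{m+1},
\]
and for odd $m$ exchange the roles of $X$ and $Y$. By \cite[Theorem 3.6]{War}, the colimit span has contractible pushout, and the canonical maps $X_\infty\to\unit\times_DX$ and $Y_\infty\to\unit\times_DY$ are equivalences.

\begin{prp}\label{prp:pushout}
Let $\cS'\to\cS$ be a map of spans of systems whose three components are eventually $n$-connected. Then the induced map $f:D'\to D$ on pushouts is eventually $n$-connected.
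\end{prp}

\begin{proof}
We use induction on $n$, for all graphs at once. There is nothing to prove for $n=-2$. Let $n\geq-1$, and consider a lifting problem for $\sph k\to\unit$ at a vertex $j$. For $k=-1$ it is eventually solvable, since every point of $D(j)$ merely comes from $X(j)$ or $Y(j)$.

For $0\leq k\leq n$, write $\sph k$ as a suspension. The problem then consists of points $a,b:D'(j)$ and a lifting problem of $\sph{k-1}\to\unit$ against
\begin{equation}\label{eq:ap}
\mathsf{ap}_f:(a=b)\to(f(a)=f(b)),
\end{equation}
and the two problems have the same solutions. Our goal is a proposition, so we may assume that $a$ and $b$ come from $X'(j)$ or $Y'(j)$, and by symmetry that $a$ comes from $X'(j)$.

Pull all systems back to the graph whose vertices are the directed paths from $j$, and whose edges extend a path by one step. This preserves the hypotheses, and $a$ and $b$ now define maps out of the constant system $\unit$. It suffices to show that \eqref{eq:ap}, as a map of systems, is eventually $(n-1)$-connected.

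Apply the zigzag construction to $\cS'$ at $a$ and to $\cS$ at the image of $a$. We claim that the components of $\cS'_m\to\cS_m$ are eventually $(n-1)$-connected. For $m=0$ they are equivalences. Suppose the claim holds for some even $m$. Then it holds for
\[
X'_m\times_{X'}Z'\to X_m\times_XZ
\]
by Lemma \ref{lem:eventually}, because $X'\to X$ is eventually $n$-connected. It then holds for $Y'_{m+1}\to Y_{m+1}$ by the case $n-1$ of the proposition. Odd $m$ is symmetric.

Hence $X'_\infty\to X_\infty$ and $Y'_\infty\to Y_\infty$ are eventually $(n-1)$-connected. By W\"arn's theorem, \eqref{eq:ap} is the map $X'_\infty\times_{X'}\unit\to X_\infty\times_X\unit$ on fibers over $b$, or the corresponding map for $Y$. One more application of Lemma \ref{lem:eventually} finishes the proof.
\end{proof}

\begin{thm}\label{thm:support}
Let $\cS$ be a span with pushout $D$, and let $K$ be a finite complex. For every map $K\to D$ there merely exists a span $\cS'$ of finite complexes over $\cS$ such that the map factors through the pushout of $\cS'$.
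\end{thm}

\begin{proof}
Take the graph whose vertices are the spans of finite complexes over $\cS$, and whose edges are the maps of spans over $\cS$. It carries a tautological span of systems $\cS'$, with a map to the constant span $\cS$. The components of this map are eventually $n$-connected for all $n$. Indeed, a lifting problem against $X'\to X$ is solved by attaching a cell to $X'$, and likewise for $Y$. A problem against $Z'\to Z$ is solved by attaching a cell to $Z'$, and to $X'$ and $Y'$ along the composite maps. By Proposition \ref{prp:pushout} we can therefore start at the empty span and lift $K\to D$ one cell at a time.
\end{proof}

\begin{rmk}\label{rmk:enlarge}
We will enlarge a span $X'\leftarrow Z'\to Y'$ over $X\leftarrow Z\to Y$ as follows. Given a factorization $Y'\to Y''\to Y$, put $Z''=Y''\times_YZ$. Given also a factorization $X'\sqcup_{Z'}Z''\to X''\to X$, the original map of spans factors through $X''\leftarrow Z''\to Y''$.
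\end{rmk}

\section{Nullification at finite complexes}

In this section every $A_i$ is a finite complex.

\begin{defn}
A type $F$ is \textbf{approximable} if every map from a finite complex to $F$ merely factors through a $\modal$-connected finite complex.

A map $E\to B$ is \textbf{approximable} if the following holds for all finite complexes $J$ and $K$ and every map $K\to B$: every map $J\to K\times_BE$ merely factors through a finite complex $K'$ such that the composite $K'\to K\times_BE\to K$ is $\modal$-connected.
\end{defn}

Approximable types are closed under retracts, and under sequential colimits by Lemma \ref{lem:finite}. Approximable maps are closed under composition. Indeed, given $E\to B\to B'$ and $J\to K\times_{B'}E$, we first factor $J\to K\times_{B'}B$ through some $K'$, and then factor the induced map $J\to K'\times_BE$.

\begin{lem}\label{lem:attach}
Let $S_v\to T_v$, for $v:V$, be maps between $\modal$-connected finite complexes. If $F$ is approximable, then so is the pushout of any span $F\leftarrow\sum_vS_v\to\sum_vT_v$ with the induced map on the right.
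\end{lem}

\begin{proof}
By Theorem \ref{thm:support}, a map from a finite complex to this pushout factors through the pushout of a span $X'\leftarrow Z'\to Y'$ of finite complexes over the given span. Let $v:Y'\to V$ be the induced map. In Remark \ref{rmk:enlarge} take $Y''=\sum_{y:Y'}T_{v(y)}$, so that $Z''=\sum_{y:Y'}S_{v(y)}$. Both are finite complexes. Since $F$ is approximable, we can take $X''$ to be a $\modal$-connected finite complex. The $\modal$-equivalences are closed under sums and cobase change, so $X''\to X''\sqcup_{Z''}Y''$ is one. Its codomain is thus a $\modal$-connected finite complex through which our map factors.
\end{proof}

\begin{lem}\label{lem:fiberwise}
A map with approximable fibers is approximable.
\end{lem}

\begin{proof}
We may assume that the map is $E\to K$, where $K$ is the finite complex in the definition, and we use induction on the cells of $K$. The case $K=\emptyt$ is trivial. Suppose $K$ is the pushout of $K_0\leftarrow\sph k\to\unit$. By flattening, $E$ is the pushout of a span
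\[
E_0\leftarrow\sph k\times F\to F,
\]
where $E_0=K_0\times_KE$ and $F$ is a fiber. A map $J\to E$ factors through the pushout of a span $X'\leftarrow Z'\to Y'$ of finite complexes over this one. In Remark \ref{rmk:enlarge} we can take $Y''$ to be a $\modal$-connected finite complex, so that $Z''=\sph k\times Y''$. By induction we can take $X''$ to be a finite complex such that $X''\to K_0$ is $\modal$-connected. Now all components of
\[
(X''\leftarrow\sph k\times Y''\to Y'')\longrightarrow(K_0\leftarrow\sph k\to\unit)
\]
are $\modal$-connected. Hence so is the map $K'\to K$ on pushouts.
\end{proof}

The next lemma is modeled on Chach\'olski's theorem that the fiber of a map which cones off $A$ is $A$-cellular \cite{Cha}.

\begin{lem}\label{lem:cones}
Let $B_v$, for $v:V$, be $\modal$-connected finite complexes, and let $X^+$ be the pushout of a span $X\leftarrow\sum_vB_v\to V$ with the projection on the right. Then $X\to X^+$ is approximable.
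\end{lem}

\begin{proof}
By Lemma \ref{lem:fiberwise} it suffices to show that the fiber $F$ at any $w:X^+$ is approximable. The point $w$ merely comes from $X$ or from some $v:V$. If it comes from $v$ and $B_v$ is empty, then $\emptyt$ is $\modal$-connected. In that case every type is $\modal$-connected, and there is nothing to prove. In the other cases $F$ is inhabited, so we may assume $x_0:F$.

Let $V'$ be the fiber of $V\to X^+$ at $w$. By flattening, we obtain a span
\begin{equation}\label{eq:span}
F\leftarrow\sum_{v:V'}B_v\to V'
\end{equation}
with contractible pushout. Apply Lemma \ref{lem:small} to $x_0:\unit\to F$ and the family of all points $\unit\to B_v$. This gives a factorization $\unit\to F'\to F$ in which $F'\to F$ is trivial on every $B_v$. The codiagonals $B_v\vee B_v\to B_v$ are again maps between $\modal$-connected finite complexes, so $F'$ is approximable by Lemma \ref{lem:attach}.

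Let $P$ be the family of fibers of $F'\to F$. Its restriction to each $B_v$ is identified, by evaluation, with the constant family at its type of sections. By univalence, $P$ therefore extends to the pushout of \eqref{eq:span}. This pushout is contractible, so we have equivalences $P(x_0)\simeq P(x)$ for all $x:F$. Since $P(x_0)$ has a point, $F'\to F$ has a section. Thus $F$ is a retract of an approximable type.
\end{proof}

\begin{thm}\label{thm:approx}
Every $\modal$-connected type and every $\modal$-connected map is approximable.
\end{thm}

\begin{proof}
By Lemma \ref{lem:fiberwise} it suffices to consider a $\modal$-connected type $F$. Apply Lemma \ref{lem:small} to $F\to\unit$ and the maps $A_i\to\unit$, whose codiagonals are the maps $\Sigma A_i\to\unit$. We obtain a sequence $F=F_0\to F_1\to\cdots$ with modal colimit, and each $F\to F_m$ is approximable by Lemma \ref{lem:cones}.

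Let $J\to F$ be a map from a finite complex. The map $F\to F_\infty$ is constant, since $F$ is $\modal$-connected. By Lemma \ref{lem:finite}, the composite $J\to F_m$ is then merely constant for some $m$. So $J\to F$ lifts to a fiber $\unit\times_{F_m}F$. Approximability of $F\to F_m$, with $K=\unit$, gives the required factorization.
\end{proof}

\begin{thm}\label{thm:main}
Let $\modal$ be the nullification at a small family of finite complexes $A_i$. For any map $f$ the following are equivalent:
\begin{enumerate}
\item The map $f$ is $\modal$-\'etale.
\item The map $f$ is right orthogonal to every map between $\modal$-connected finite complexes.
\end{enumerate}
If every $A_i$ is inhabited, then these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item The map $f$ is right orthogonal to $\unit\to K$ for every pointed $\modal$-connected finite complex $K$.
\end{enumerate}
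\end{thm}

\begin{proof}
Maps between $\modal$-connected types are $\modal$-equivalences, so (i) implies (ii), and (ii) implies (iii). Theorem \ref{thm:approx}, with $J=\emptyt$ and $K=A_i$, shows that the $\modal$-connected finite complexes satisfy the hypothesis of Theorem \ref{thm:criterion}. So a modal map satisfying (iii) is $\modal$-\'etale. A map satisfying (ii) is modal, since it is right orthogonal to each $A_i\to\unit$. If the $A_i$ are inhabited, then a map satisfying (iii) is modal, since it is trivial on each $A_i$.
\end{proof}

\begin{cor}[Finite modal descent]
A family $P:X\to\UU_\modal$ extends along $\eta:X\to\modal X$ if and only if $P\circ g$ is merely constant for every map $g:K\to X$ from a $\modal$-connected finite complex.
\end{cor}

\begin{proof}
Combine the proof of Theorem \ref{thm:main} with Lemma \ref{lem:trivial} and Theorem \ref{thm:CR}.
\end{proof}

\section{Applications in classical homotopy theory}\label{sec:spaces}

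In this section we work classically, in the $\infty$-category of spaces, and $\modal$ is the nullification at a pointed finite CW complex $A$. The $\modal$-connected spaces are usually called $A$-acyclic. We reserve the word \emph{acyclic} for the vanishing of reduced integral homology.

\begin{cor}
Every $\modal$-connected space is a filtered colimit of $\modal$-connected finite complexes.
\end{cor}

\begin{proof}
A space is the colimit of the filtered $\infty$-category of finite complexes over it. By Theorem \ref{thm:approx} every object of this category maps to a $\modal$-connected one. So the full subcategory of $\modal$-connected objects is filtered and cofinal.
\end{proof}

We now determine when $\unit\to A$ alone is a generator. The main difficulty is that $\pi_1(A)$ may be perfect, and we deal with it by a construction in group theory. It combines the K\"unneth argument of \cite{BDH} with the idea, from \cite{BW}, that paradoxical decompositions kill homology classes.

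\begin{lem}\label{lem:paradox}
Let $\pi$ be a nontrivial group with $m$ generators, and let $H$ be the free product of $r=3m+4$ copies of $\pi$. There is an $H$-set $\Omega$ such that:
\begin{enumerate}
\item Every subgroup of $H$ with $m$ generators fixes a point of $\Omega$.
\item Every $H$-invariant finitely additive function $\mu$ from the subsets of $\Omega$ to an abelian group has $\mu(\Omega)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the disjoint union of the sets $H/H'$ over all subgroups $H'$ with $m$ generators, so that (i) holds. Choose $g_i\neq1$ in the $i$-th free factor $H_i$, and put $\Phi=\{1,g_1,\dots,g_r\}$. We claim that $|\Phi U|\geq2|U|$ for all finite $U\subseteq\Omega$. We may assume that $U$ is a nonempty subset of one orbit $H/H'$.

The quotient by $H'$ of the Bass--Serre tree of $H$ is the following graph. Its vertices are the points $x\in H/H'$ and the pairs $(i,H_ix)$, and an edge joins $x$ to $(i,H_ix)$ for each $i$. By the theorems of Kurosh and Grushko \cite{LyS}, its first Betti number is at most $m$, and at most $m$ of the pairs $(i,H_ix)$ have a non-free orbit. Consider the subgraph spanned by $\Phi U$ and the pairs $(i,H_ix)$ with $x\in U$. Suppose it has $e$ edges and contains $o$ such pairs. Then $e\geq r|U|$. A pair with a free orbit is joined to both $x$ and $g_ix$, so $e\geq2o-m$. The Betti number gives $e-|\Phi U|-o\leq m$. Therefore
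\[
|\Phi U|\geq\frac{e-3m}2\geq\frac{r|U|-3m}2\geq2|U|.
\]

By Hall's marriage theorem there are two injections $\Omega\to\Omega$ with disjoint images that move each point by an element of $\Phi$. The image of the first is $H$-equidecomposable with $\Omega$, and so is its complement by the Banach--Schr\"oder--Bernstein theorem. Hence $\mu(\Omega)=2\mu(\Omega)$.
\end{proof}

\begin{prp}\label{prp:group}
For every nontrivial finitely generated group $\pi$ there is a surjection $\rho:\Gamma\to\pi$ such that:
\begin{enumerate}
\item For every homomorphism $\varphi:\pi\to\Gamma$, the composite $\rho\varphi$ factors through a free group.
\item The kernel of $\rho$ is acyclic, and is generated by homomorphic images of $\pi$.
\end{enumerate}
\end{prp}

\begin{proof}
Take $H$ and $\Omega$ from Lemma \ref{lem:paradox}. For a surjection $\rho:L\to\pi$ with kernel $N$, put
\[
TL=\{l\in L^\Omega\mid\rho(l_x)\text{ does not depend on }x\}\rtimes H.
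\]
The map $(l,h)\mapsto\rho(l_x)$ is a surjection $TL\to\pi$. Its kernel is $N^\Omega\rtimes H$, which we denote by $TN$. The diagonal embeds $L$ in $TL$ over $\pi$. Let $\Gamma$ be the union of the groups $T^jF$, where $F\to\pi$ is a surjection from a free group.

A homomorphism $\pi\to TL$ has an image in $H$ that fixes some $x\in\Omega$. Evaluation at $x$ then gives a homomorphism $\pi\to L$ with the same composite to $\pi$. Every homomorphism $\pi\to\Gamma$ lands in some $T^jF$, so (i) follows by induction on $j$.

For a group $N$ and $S\subseteq\Omega$, let $\Delta_S:N\to TN$ be the diagonal into the coordinates in $S$. Conjugation by $h\in H$ turns $\Delta_S$ into $\Delta_{hS}$. For disjoint $S$ and $S'$, the homomorphisms $\Delta_S$ and $\Delta_{S'}$ have commuting images and product $\Delta_{S\cup S'}$. Given $a\in N$, let $\mu(S)$ be the class of $\Delta_S(a)$ modulo the normal closure of $H$. These classes commute, so Lemma \ref{lem:paradox} shows that $\Delta_\Omega(a)$ lies in the normal closure of $H$. Thus the kernel of $\Gamma\to\pi$ is generated by images of $\pi$.

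For acyclicity it suffices to show that $N\to T^dN$ is zero on homology in degrees $1,\dots,d$, with coefficients in any field. Assume this for $\iota:N\to T^{d-1}N$, and let $z\in H_d(N)$. By the K\"unneth formula, the diagonal takes $\iota_*z$ to $\iota_*z\otimes1+1\otimes\iota_*z$. Hence $\mu(S)=(\Delta_S)_*\iota_*z\in H_d(T^dN)$ is finitely additive. It is invariant, because conjugations act trivially on homology. So $\mu(\Omega)=0$, which completes the induction.
\end{proof}

\begin{thm}\label{thm:good}
For a pointed finite CW complex $A$ the following are equivalent:
\begin{enumerate}
\item The $\modal$-\'etale maps are exactly the maps right orthogonal to $\unit\to A$.
\item Either $A$ is contractible, or there is an $n\geq0$ such that $A$ is $(n-1)$-connected and $\sph n$ is a pointed retract of a finite wedge of copies of $A$.
\end{enumerate}
If these hold, then $\modal$ is the identity or the $(n-1)$-truncation.
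\end{thm}

\begin{proof}
The contractible case is trivial, so we exclude it. If (ii) holds, then the modal spaces are the $(n-1)$-types. A map right orthogonal to $\unit\to A$ is right orthogonal to $\unit\to\sph n$, so (i) follows from Example \ref{eg:spheres}.

Assume (i). If $A$ is disconnected, then (ii) holds with $n=0$. Otherwise let $\pi=\pi_n(A)$ be the first nontrivial homotopy group, which is finitely generated. We claim:
\begin{itemize}
\item[$(*)$] If $X$ is pointed and $\modal$-connected, then $\pi_n(X)$ is generated by the images of $\pi$ under pointed maps $A\to X$.
\end{itemize}
The space $X$ is $(n-1)$-connected, since $(n-1)$-types are modal. The images generate a normal subgroup of $\pi_n(X)$. Let $Q$ be the quotient, and let $X'$ be the fiber of $X\to K(Q,n)$, which is connected. The space $\Map_*(A,K(Q,n))$ is the set $\Hom(\pi,Q)$, and $\Map_*(A,X)$ maps to its trivial element. So $\Map_*(A,X')\simeq\Map_*(A,X)$, which means that $X'\to X$ is right orthogonal to $\unit\to A$. By (i) it is $\modal$-\'etale. Since $\modal X$ is contractible it is a product projection, hence surjective on $\pi_n$. So $Q$ is trivial, proving $(*)$.

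Suppose $n=1$. Take $\rho:\Gamma\to\pi$ from Proposition \ref{prp:group}, with kernel $N$. Every homomorphism $\pi\to N$ is induced by a map $A\to BN$, so the unit $BN\to\modal BN$ is trivial on $\pi_1$. It therefore factors through the plus construction of $BN$, which is contractible. Hence $BN$ is $\modal$-connected, and so is the total space $E=A\times_{B\pi}B\Gamma$ of a fibration over $A$ with fiber $BN$. The surjection $\pi_1(E)\to\pi$ factors through $\rho$. By $(*)$ there is thus a homomorphism $\varphi:\pi\to\Gamma$ with $\rho\varphi$ nontrivial. Since $\rho\varphi$ factors through a free group, $\pi$ surjects onto $\Z$. So $\sph1$ is a retract of $A$.

Suppose $n\geq2$. The infinite symmetric product of $A$ is built from $A$ by pointed homotopy colimits \cite[Section 4.A]{Far}, so it is $\modal$-connected. By the Dold--Thom theorem it has $K(\pi,n)$ as a retract. If $\pi$ were finite, with a nontrivial summand $\Z/q$, then $K(\Z/q,n)$ would be $\modal$-connected, and by extensions so would every $K(\Z/q^k,n)$. For large $k$ this contradicts $(*)$. So $\pi$ has a summand $\Z$.

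We now use the thick subcategory theorem, as in \cite{Bou}. It implies that a thick subcategory of finite spectra that contains a spectrum with nonzero rational homology contains all finite spectra \cite{HS}, \cite[Section 9]{Bal}. Consider the finite spectra of which some suspension is $\Sigma^\infty K$ for a $\modal$-connected finite complex $K$. They form a thick subcategory, by the Freudenthal theorem and the closure of $\modal$-connected spaces under cofibers and retracts. It contains $\Sigma^\infty A$, so some sphere is $\modal$-connected. Hence every modal space $M$ is truncated. If a component of $M$ had its top nonzero homotopy group in a degree $j\geq n$, then
\[
\pi_{j-n}\Map_*(A,M)\cong\Hom(\pi,\pi_j(M))\neq0,
\]
which is impossible. So modal spaces are $(n-1)$-types, and $\sph n$ is $\modal$-connected. By $(*)$, the identity of $\sph n$ is a finite sum of maps that factor through $A$. This gives (ii).
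\end{proof}

\begin{rmk}\label{rmk:good}
A pointed space is \emph{$A$-cellular} if it is built from $A$ by pointed homotopy colimits. A connected space $A$ is good \cite{IS} if all $\modal$-connected spaces are $A$-cellular. This is equivalent to (i). Indeed, a map right orthogonal to $\unit\to A$ is trivial on all $A$-cellular spaces, so goodness implies (i) by Theorem \ref{thm:criterion}. Conversely, (i) makes the $A$-cellular approximation of a $\modal$-connected space \'etale, hence split. Thus Theorem \ref{thm:good} classifies the good finite complexes.
\end{rmk}

\section{Nullification at an infinite complex}

We return to type theory. Let $G=\Z[1/2]/\Z=\Z/2^\infty$, and let $\modal$ be the nullification at
\[
A=BG\vee\sph2.
\]
A type $M$ is modal if and only if it is a $1$-type and every homomorphism $G\to\pi_1(M,x)$ is trivial. In particular, sets and deloopings of finite groups are modal.

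\begin{defn}
The principle $\WISC(\N)$ asserts that there merely exist a small type $\Theta$ and inhabited sets $W^\theta_n$, for $\theta:\Theta$ and $n:\N$, with the following property. For every sequence of inhabited sets $E_n$ there merely exist $\theta:\Theta$ and a sequence of maps $W^\theta_n\to E_n$.
\end{defn}

This is the instance at $\N$ of the axiom of weakly initial sets of covers \cite{BM,Rob}, with the covers indexed by a type. It follows from countable choice.

\begin{thm}\label{thm:wisc}
Assume excluded middle. If a small family of maps generates the reflective factorization system of the nullification at $BG\vee\sph2$, then $\WISC(\N)$ holds.
\end{thm}

\begin{proof}
Let $(C_j)$ be the small family of all fibers of the units $T\to\modal T$, where $u:S\to T$ ranges over the generators. These types are $\modal$-connected, hence connected. We claim that a modal map $f$ that is trivial on every $C_j$ is $\modal$-\'etale. Indeed, the family of fibers of any base change of $f$ to $T$ is trivial on each fiber of $T\to\modal T$. So it extends to $\modal T$, by taking products over these fibers. The base change is therefore $\modal$-\'etale, and hence right orthogonal to $u$. It follows that $f$ is right orthogonal to every generator $u$.

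Let $\Theta$ be the type of triples $(j,c,s)$, where $c:C_j$ and $s$ assigns a finite set $s(n,h)$ to each $n:\N$ and $h:\pi_1(C_j,c)$, such that all the sets
\[
W^{(j,c,s)}_n=\sum_{h:\pi_1(C_j,c)}s(n,h)
\]
are inhabited. The type of finite sets is equivalent to a small type, so $\Theta$ is too.

Now let $(E_n)$ be a sequence of inhabited sets. Let $\Gamma$ be the abelian group of pairs $(g,y)$, where $g:G$ and $y:\big(\sum_nE_n\big)\to G$ has finite support, such that
\[
\sum_{e\in E_n}y(n,e)=2^ng\qquad\text{for all }n.
\]
The projection $\rho:\Gamma\to G$ is surjective, because $2^ng$ is nonzero for only finitely many $n$. Its kernel is generated by the images of the homomorphisms $g\mapsto(0,g\delta_{(n,e)}-g\delta_{(n,e')})$ from $G$. So every homomorphism from $\Gamma$ to a fundamental group of a modal type is trivial, and $B\Gamma$ is $\modal$-connected.

Let $\Gamma'\subseteq\Gamma$ be generated by the images of all homomorphisms $\pi_1(C_j,c)\to\Gamma$. The covering $B\Gamma'\to B\Gamma$ is modal, and has trivial monodromy along every map from a $C_j$. By the first paragraph it is $\modal$-\'etale. Since $\modal B\Gamma$ is contractible the covering is constant, so $\Gamma'=\Gamma$.

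Hence there merely is a homomorphism $\varphi:\pi_1(C_j,c)\to\Gamma$ with $\rho\varphi\neq0$. Proper subgroups of $G$ are finite, and $\pi_1(C_j,c)$ has no nontrivial finite quotient because $C_j$ is $\modal$-connected. So $\rho\varphi$ is surjective. Let $s(n,h)\subseteq E_n$ be the support in $E_n$ of the second component of $\varphi(h)$. For each $n$ there merely is an $h$ with $2^n\rho\varphi(h)\neq0$, and then $s(n,h)$ is inhabited. Thus $(j,c,s)$ lies in $\Theta$, and the inclusions give maps $W^{(j,c,s)}_n\to E_n$.
\end{proof}

\begin{thm}\label{thm:independent}
Assume that there is an inaccessible limit of inaccessible cardinals, with infinitely many inaccessibles above it. The statement that a small family generates the reflective factorization system of the nullification at $BG\vee\sph2$ is independent of homotopy type theory with excluded middle.
\end{thm}

\begin{proof}
In spaces, by \cite{CPS}, there is a pointed space $B$ such that the $B$-cellular spaces are exactly the $\modal$-connected ones. As in Remark \ref{rmk:good}, the map $\unit\to B$ is then a generator. In the model of the appendix, the statement fails by Theorem \ref{thm:wisc}.
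\end{proof}

\section*{Appendix: A model without weakly initial covers}

We construct an $\infty$-topos with a universe $\UU$ for which excluded middle holds and $\WISC(\N)$ fails. We use the usual interpretation of type theory in $\infty$-toposes \cite{Shu,LS}, with universes closed under higher inductive types up to equivalence. The construction adapts Roberts's topos of continuous actions \cite{Rob}. We use large simple acyclic groups, so that the universe is closed under dependent products of higher types.

Let $\kappa$ be an inaccessible limit of inaccessibles. For $\alpha<\kappa$ choose recursively an inaccessible $\lambda_\alpha<\kappa$ that exceeds $\alpha$ and all $|G_\gamma|$ with $\gamma<\alpha$, and a simple acyclic group $G_\alpha$ with $\lambda_\alpha\leq|G_\alpha|<\kappa$. Algebraically closed groups are simple and acyclic \cite{LyS,BDH}, so this is possible. If $M$ is a $\lambda_\beta$-small space and $\alpha\geq\beta$, then
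\begin{equation}\label{eq:null}
M\simeq\Map(BG_\alpha,M).
\end{equation}
Indeed, a pointed map $BG_\alpha\to M$ is trivial on $\pi_1$ by simplicity, so it is null by acyclicity, and $\Sigma BG_\alpha$ is contractible.

\subsection*{The topos}
For a finite set $F\subseteq\kappa\times\omega$ put $G_F=\prod_{(\alpha,n)\in F}G_\alpha$. Let $\mathbf C$ be the category of these finite sets, where $\Hom(F',F)$ is $G_F$ if $F\subseteq F'$ and is empty otherwise. Composition is by projection and multiplication. Let $\cE$ be the $\infty$-topos of sheaves on $\mathbf C$ for the topology in which every nonempty sieve covers. A presheaf $X$ is a sheaf if and only if
\[
X(F)\simeq X(F')^{hG_{F'\setminus F}}\qquad\text{for all }F\subseteq F'.
\]
The representables $y(F)$ are sheaves, and $y(F\sqcup F')\simeq y(F)\times y(F')$. They have only trivial subsheaves, so the subobject classifier is $\unit+\unit$ and excluded middle holds.

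For $\beta<\kappa$ put $F_\beta=F\cap(\beta\times\omega)$, and define $\mathbf C_\beta$ and $\cE_\beta$ using only subsets of $\beta\times\omega$. For a presheaf $X$ on $\mathbf C_\beta$ put $r^*X(F)=X(F_\beta)$. The functor $r^*$ is fully faithful, and preserves limits, colimits and representables. It also preserves the covering sieves $y(F')_{hG_{F'\setminus F}}\to y(F)$, so it induces a left exact colimit-preserving functor $\cE_\beta\to\cE$. Moreover,
\[
\Map(r^*W\times y(F\setminus F_\beta),r^*X)\simeq\Map(W,X),
\]
as one checks for representable $W$. Since $y(F)\simeq y(F_\beta)\times y(F\setminus F_\beta)$, this shows that $r^*$ preserves dependent products.

If $X$ is a sheaf on $\mathbf C_\beta$ with $\lambda_\beta$-small values, then $r^*X$ is already a sheaf, by \eqref{eq:null}. Let $\cB_\beta\subseteq\cE$ be the full subcategory of these sheaves. The site $\mathbf C_\beta$ is $\lambda_\beta$-small and $\lambda_\beta$ is inaccessible. So $\cB_\beta$ is closed in $\cE$ under finite limits, dependent products and $\lambda_\beta$-small colimits. It is then also closed under $W$-types and localizations, since in $\cE_\beta$ these are obtained by iterating those operations fewer than $\lambda_\beta$ times. The $\cB_\beta$ increase with $\beta$. Their union $\cB$ is closed under the same operations and under $\kappa$-small colimits, and each of its objects is a $\kappa$-small colimit of representables.

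\subsection*{The universe}
Call a map $Y\to X$ in $\cE$ \emph{bounded} if $y(F)\times_XY$ lies in $\cB$ for every map $y(F)\to X$. Bounded maps are stable under pullback. They also descend along covers, because any cover of $y(F)$ is refined by some $y(F')$, and $y(F)$ is the $\kappa$-small colimit $y(F')_{hG_{F'\setminus F}}$. So they form a local class, and since $\cB$ is essentially small they have an object classifier $\UU$ \cite[6.2.3.14 and 6.1.6.3]{Lur}.

If $X$ is in $\cB$, then $Y\to X$ is bounded if and only if $Y$ is in $\cB$. Working over representables, we conclude that $\UU$ contains $\emptyt$, $\unit$ and $\N$, and is closed under $\Sigma$, $\Pi$, identity types, pushouts, $W$-types and localizations. We take $\UU$ as the first universe, and use the inaccessibles above $\kappa$ for the others.

\subsection*{The failure of $\WISC(\N)$}
Suppose that $\Theta$ and $W_n\to\Theta$ witness $\WISC(\N)$ over some representable. These objects all lie in one $\cB_\beta$. The sheaves $E_n=y(\{(\beta,n)\})$ form a sequence of inhabited sets in $\UU$. Hence there are a finite set $F$, a point $\theta\in\Theta(F)$, and maps $y(F)\times_\Theta W_n\to E_n$ for all $n$. Since $\Theta(F)\simeq\Theta(F_\beta)$, we have
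\[
y(F)\times_\Theta W_n\simeq y(F\setminus F_\beta)\times\big(y(F_\beta)\times_\Theta W_n\big).
\]
The second factor is a nonempty object of $\cB_\beta$, so it receives a map from some $y(F')$ with $F'\subseteq\beta\times\omega$. We obtain a morphism $(F\setminus F_\beta)\sqcup F'\to\{(\beta,n)\}$ in $\mathbf C$, so $(\beta,n)\in F$. This holds for every $n$, contradicting the finiteness of $F$.

\section{Conclusion}

The lifting characterization of $n$-\'etale maps extends constructively to all nullifications at finite complexes, and no small family of generators can be constructed for all pointed types. We have not identified a choice principle that is exactly equivalent to small generation for all accessible modalities. Theorem \ref{thm:criterion} gives a sufficient one, namely a small weakly initial family of $\modal$-connected maps into each $A_i$, and Theorem \ref{thm:wisc} gives a necessary one under excluded middle.

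\end{document}
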